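\documentclass[11pt]{article}
\usepackage{amsmath}

\begin{document}
\title{\bf Multipole plasmons in simple-metal slabs: existence and frequency bounds from the ground state.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multipole plasmons of a simple-metal slab are known from numerical calculations and from model density profiles. We show that they are forced by the self-consistency of the ground state, and we locate them with two static lengths, the spill-out $s$ and the image-plane position $z_0$. In local RPA with a complete basis, any spill-out binds an even and an odd multipole mode in a thick enough slab. No threshold diffuseness is needed. If there is one optically active mode below the plasma frequency, it obeys $z_0/s-1<\omega_p^2/\omega_m^2<z_0/s$. A form of this inequality that allows any line shape holds for the exact many-electron Hamiltonian. In TDLDA, where Landau damping is included, we prove that a surface absorption band stays a finite distance below $\omega_p$ however thick the slab is, and we bound its strength from below. This requires only that the ground state be uniform away from the faces. Consequences for the dispersion relations are discussed.
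\end{abstract}

\section{Introduction.}

A metal surface supports, besides the ordinary surface plasmon, an optically active mode below the plasma frequency $\omega_p$. This multipole plasmon was predicted by Bennett \cite{Ben}. It has been seen near $0.8\omega_p$ in electron energy loss on simple metals \cite{Tsuei}, and a similar resonance has recently been reported for gold \cite{Chen}.

In hydrodynamic models with a prescribed density profile, the mode appears when the surface is diffuse enough \cite{Ben,EYQ}. It has been computed in the time-dependent local density approximation (TDLDA) for surfaces and overlayers \cite{Lie87,Lie91}, and in self-consistent quantum hydrodynamics \cite{Yan,CDS}. Leseduarte, Sellar\`es and Travesset \cite{LST} treated the slab in the local random-phase approximation (local RPA) \cite{RBG}, with a truncated Fourier basis and a double step profile. They found an even and an odd multipole mode, and an origin of the $\omega_+$ plasmon near $0.8\omega_p$. All these results refer to particular profiles or particular computations. A rigorous spectral theory has been given for the hydrodynamic model with uniform density \cite{LRY}, which has no spill-out. We know of no general proof that a self-consistent surface must have the mode, and of no two-sided bound on its frequency.

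The aim of this work is to supply both. We remove the truncation and the model profile of \cite{LST}, and we carry the existence result over to TDLDA, where it becomes a statement about spectral weight.

Our starting point is known. It is the dynamical force sum rule \cite{Sor,Lie87}, with the moment sum rules for the surface response \cite{PA}. The same identity underlies the theory of the spill-out red shift in clusters, including variational improvements on it \cite{BGH,Weick}. The displacement form of the energy is that of quantum continuum mechanics \cite{Tao}, and our trial function adapts the usual proof that a weak well binds in one dimension \cite{Sim}. The new results are the statements (A)--(D) of section 3.

\section{Application of the sum rules to a self-consistent slab}

We use atomic units. The background density is $n_+=n_b\theta(z)$, where $\theta=1$ for $|z|<a=d/2$ and $\theta=0$ elsewhere, and $\omega_p^2=4\pi n_b$. The slab is neutral, with a stable ground state of even density $n(z)$. The spill-out length $s$ and the image-plane position $z_0$ are defined by
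\begin{equation}
s=\frac1{n_b}\int_a^\infty n\,dz,\qquad 4\pi\alpha(0)=d+2z_0 ,
\end{equation}
where $\alpha(\omega)$ is the polarizability per unit area normal to the slab. We write $x=\omega^2/\omega_p^2$.

At parallel momentum $k=0$, the values of $x$ form the spectrum of a positive self-adjoint operator $\Lambda$ acting on excitation operators $Q$. For local operators the scalar product is the $m_1$ sum rule,
\begin{equation}
(Q_1,Q_2)=\frac1{2n_b}\int n\,Q_1'Q_2'\,dz .
\label{m1}
\end{equation}
If $Z$ is the operator $Q(z)=z$, then $4\pi\alpha(\omega)=2\,(Z,(\Lambda-x)^{-1}Z)$. The parity of a mode will mean that of $Q$. We consider three descriptions, each with its own ground state and its own $s$ and $z_0$.

The first is the exact Hamiltonian $H$, with periodic conditions on an area $A$. Here $\|Q\|^2=(n_bA)^{-1}\sum_m\omega_m|\langle m|Q|0\rangle|^2$, and $\Lambda$ multiplies $\langle m|Q|0\rangle$ by $\omega_m^2/\omega_p^2$.

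The second is TDLDA. Let $h=-\partial^2/2+V$, where $V=V_{es}+v_{xc}(n)$ is the self-consistent potential and $V_{es}''=4\pi(n_+-n)$. The real orbitals $\phi_j$ of $h$ have energies $\epsilon_j$ and occupations $w_j=\max(\epsilon_F-\epsilon_j,0)/\pi$. For a real symmetric one-body operator $Q$, local or not,
\begin{equation}
\|Q\|^2=\frac1{2n_b}\sum_{ij}(w_i-w_j)(\epsilon_j-\epsilon_i)Q_{ij}^2,
\qquad
\omega_p^2\Lambda Q=[h,[h,Q]]+\delta V_Q .
\label{tdlda}
\end{equation}
Here $\delta V_Q$ is the Hartree and exchange-correlation potential induced by the density $\sum_{ij}(w_i-w_j)(\epsilon_j-\epsilon_i)Q_{ij}\phi_i\phi_j$. For local $Q$ this density is $-(nQ')'$. Setting $v_{xc}=0$ gives the full RPA on a Hartree ground state.

The third is local RPA with the functional $\int[e(n)+\gamma|\nabla n|^2/8n]$ plus the electrostatic energy. The function $e(n)$ contains the Thomas-Fermi, exchange and correlation terms, and $\gamma>0$. In a complete basis this is linearized quantum hydrodynamics. The values of $\omega^2$ are the stationary values of $K/B$, where $K$ is the second variation of the energy. At $k=0$, in terms of the displacement $u=Q'$, the appendix gives
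\begin{equation}
K=\int\Big[\frac\gamma4\,n\,u''^2+p\,u'^2+\omega_p^2\,\theta\,n\,u^2\Big]dz,
\qquad B=\int n\,u^2dz ,
\label{K0}
\end{equation}
with $p=n^2e''(n)-\frac{3\gamma}4\,n(\ln n)''$. The Coulomb restoring force acts only inside the background.

Let $F(z)=\operatorname{sgn}(z)\max(|z|-a,0)$. In all three descriptions
\begin{equation}
\Lambda Z=Z-F .
\label{force}
\end{equation}
For the exact Hamiltonian, the interaction drops out of $[H,[H,Z]]$, which leaves the gradient $\omega_p^2(z-F)$ of the background potential. For TDLDA it is the case $u=1$ of eq.~(\ref{LQ}) below. For local RPA it follows from eq.~(\ref{K0}), since the derivative terms vanish on $u=1$.

Let $df(x)$ be the spectral distribution of $Z$, that is, the dipole oscillator strength per face. We define
\begin{equation}
d\sigma=(1-x)\,df,\qquad d\nu=(1-x)^2df .
\end{equation}
The surface strength $\sigma$ is positive below $\omega_p$ and negative above it. By eq.~(\ref{force}), $\nu$ is the spectral distribution of $F$. Now $(Z,Z)=a$, $(Z,F)=(F,F)=s$ and $(Z,\Lambda^{-1}Z)=a+z_0$. Hence
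\begin{equation}
\int d\sigma=s,\qquad\int x\,d\sigma=0,\qquad\int\frac{d\sigma}x=z_0,
\label{sig}
\end{equation}
\begin{equation}
\int d\nu=s,\qquad\int\frac{d\nu}x=z_0-s .
\label{nu}
\end{equation}
In particular $z_0>s$.

\section{Results and discussion}

We begin with a result that holds for every thickness and in all three descriptions.

\medskip\noindent
{\bf (A)} {\it There is dipole strength in the interval $s/z_0<x<1$, and also at or below $x=s/(z_0-s)$. More precisely, for $0<c<1$,
\begin{equation}
\int_{c<x<1}\Big(1-\frac cx\Big)d\sigma>s-cz_0,
\qquad
\int_{x<c}\Big(\frac1x-\frac1c\Big)d\nu\ge z_0-s-\frac sc .
\label{A}
\end{equation}
If the strength below $\omega_p$ lies in a single line $\omega_m$, its surface strength exceeds $s$ and}
\begin{equation}
\frac{z_0}s-1<\frac{\omega_p^2}{\omega_m^2}<\frac{z_0}s .
\label{window}
\end{equation}

To prove it, note that $\int x\,d\sigma=0$ forces some strength above $\omega_p$. Therefore $\sigma$ has total weight greater than $s$ on $x<1$. Next, $d\sigma/x=d\sigma+d\nu/x$. For any interval $I$ that starts at $0$ and lies in $x<1$, eq.~(\ref{nu}) then gives
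\begin{equation}
\int_I\Big(1-\frac cx\Big)d\sigma\ge(1-c)\int_I d\sigma-c\,(z_0-s).
\label{step}
\end{equation}
Take $I=(0,1)$ and drop the negative contribution of $x<c$. This is the first inequality. The second follows from eq.~(\ref{nu}) by dropping the negative contribution of $x>c$. The same equation shows that $\nu$ cannot lie entirely above $s/(z_0-s)$. For a single line $x_m$, the first inequality with $c=s/z_0$ gives $x_m>s/z_0$. Since $\nu$ lies in $x\ge x_m$ and has some weight above $1$, we also have $z_0-s<s/x_m$.

These sum rules allow no narrower window. Let $\sigma$ consist of a line at $x_m<1$ with weight $ys/(y-x_m)$ and a line at $y>1$ with weight $-x_ms/(y-x_m)$. Then eq.~(\ref{sig}) holds when $1/x_m+1/y=z_0/s$, and varying $y$ sweeps the window. In a thick slab the rest of $f$ can be placed at $x=1$.

As an illustration, take the representative Kohn-Sham values $z_0\approx1.3$ \cite{LK} and $s\approx0.55$ \cite{Weick} for sodium. Eq.~(\ref{window}) gives $0.65<\omega_m/\omega_p<0.86$, which contains the observed $0.8$. The real line is broad, so this comparison is only indicative.

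The sum rules alone do not establish a surface mode. They would allow almost all of $\sigma$ to sit in the bulk line, shifted below $\omega_p$ by an amount of order $1/d$. To exclude this we need the ground state to be uniform away from the faces. We assume the following bounds, with constants independent of $d$. The length $s$, and the density $n$ inside the background, lie between two positive constants. The function $V-\epsilon_F$ is bounded (in TDLDA), and
\begin{equation}
\int_{-a}^a\big[V_{es}'^2+(n-n_b)^2+n'^2+n''^2+n'''^2\big]dz\le C .
\label{G}
\end{equation}
Friedel oscillations decaying as the inverse square of the depth satisfy this condition. From now on $a\ge1$, and $C$ denotes constants that depend on such bounds but not on $d$.

\medskip\noindent
{\bf (B)} {\it In TDLDA and in local RPA, for $a^{-5/4}\le\eta<1$ and $0<c<1-\eta$,
\begin{equation}
\int_{x\le1-\eta}d\sigma\ge s-C\eta^{1/10},
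\qquad
\int_{c\le x\le1-\eta}\Big(1-\frac cx\Big)d\sigma\ge s-cz_0-C\eta^{1/10}.
\label{B}
\end{equation}}

We may fix a small $\eta$ and then let $d$ grow. A surface strength arbitrarily close to $s$, or larger, stays a fixed distance below $\omega_p$. For any $c<s/z_0$, a finite part of it stays above $\sqrt c\,\omega_p$. No single-pole or hydrodynamic approximation is made in the TDLDA case.

The proof uses an excitation confined to the faces. Let $\ell=\eta^{-4/5}$, so that $1\le\ell\le a$. Let $T$ be the odd local operator with $T'=u=g((|z|-a+\ell)/\ell)$. Here $g$ is a fixed smooth step, equal to $0$ for negative argument and to $1$ beyond $1$. Then $(T,F)=s$, and the appendix shows that
\begin{equation}
(1-\Lambda)T=F+r,\qquad \|T\|^2\le C\ell,\qquad\|r\|^2\le C\ell^{-3/2}.
\label{quasi}
\end{equation}
The essential point is that $\|T\|\,\|r\|$ tends to zero. With $\delta=C\ell^{-1/4}=C\eta^{1/5}$, each of $|(T,r)|$, $\eta\|T\|^2$ and $\|r\|^2/\eta$ is at most $\delta$.

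Let $\Pi$ project on $x\le1-\eta$, and let $S=\int_{x\le1-\eta}d\sigma=\|(1-\Lambda)^{-1/2}\Pi F\|^2$. Outside the range of $\Pi$ we have $1-\Lambda\le\eta$. Therefore
\begin{align}
s-\delta\le(T,(1-\Lambda)T)&\le\|(1-\Lambda)^{-1/2}\Pi(F+r)\|^2+\eta\|T\|^2\nonumber\\
&\le(\sqrt S+\sqrt\delta)^2+\delta .
\end{align}
Either $S\ge s$, or this gives $S\ge s-3\delta-2\sqrt{s\delta}$. This proves the first inequality. The second follows from eq.~(\ref{step}) with $I=(0,1-\eta]$.

In local RPA the band can be resolved into modes. The continuum starts at $\omega_c=W/\sqrt\gamma$, where $W$ is the work function \cite{Yan,CDS}. For sodium with $\gamma=1/9$, $\omega_c\approx7.2$~eV \cite{CDS}, above $\omega_p\approx5.9$~eV. We suppose that $\omega_c\ge\omega_p$, so that the spectrum below $\omega_p$ is discrete. Let $M$ and $P$ be the maxima of $n/n_b$ and $|p|/n_b\omega_p^2$ inside the background.

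\medskip\noindent
{\bf (C)} {\it Suppose that, for some $\ell\le a$,
\begin{equation}
\Delta=\Big(s-\frac{\pi^2P}{8\ell}-\frac{\pi^4\gamma M}{32\,\omega_p^2\ell^3}\Big)\Big/\Big(s+\frac{3M\ell}8\Big)
\label{Delta}
\end{equation}
is positive. Then at $k=0$ there are an even and an odd mode with $x\le1-\Delta$. If $p\ge0$, the lowest even and odd values of $x$ differ by at most $C/d^2$ in thick slabs.}

\medskip
For the first part, take $u=0$ for $0\le z\le a-\ell$, $u=\sin^2[\pi(z-a+\ell)/2\ell]$ for $a-\ell\le z\le a$, and $u=1$ beyond. Continue it to $z<0$ with either parity. Over one ramp the integrals of $u^2$, $u'^2$ and $u''^2$ are $3\ell/8$, $\pi^2/8\ell$ and $\pi^4/8\ell^3$. By eq.~(\ref{K0}), $(B-K/\omega_p^2)/2n_b$ is at least the numerator of eq.~(\ref{Delta}), and $B/2n_b$ is at most its denominator. The variational principle gives the result. The splitting is estimated in the appendix.

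Since $\Delta>0$ for large $\ell$ whenever $s>0$, there is no threshold diffuseness. The same $\ell$ serves for all thicker slabs. For small $s$ at fixed $P$ and $M$, the choice $\ell=\pi^2P/4s$ gives $\Delta\simeq16s^2/3\pi^2MP$. A threshold can arise with a prescribed profile because such a profile needs an additional potential $U$ to hold it. This adds $\int nU''u^2$ to $K$, which may outweigh the spill-out.

There is a simple condition for the pair to be unique. Suppose that $p\ge0$ inside the background, and that the tail is stiff in the sense that
\begin{equation}
\int_a^\infty\Big[\frac\gamma4\,n\,u''^2+p\,u'^2\Big]dz\ge\omega_p^2\int_a^\infty n\,u^2dz
\quad\text{whenever }u(a)=0 .
\end{equation}
Then $K\ge\omega_p^2B$ on a subspace of codimension one in each parity. Each parity has at most one mode below $\omega_p$, and eq.~(\ref{window}) applies to the odd one. This is the pattern found in \cite{LST}: the two lowest branches with a gap start together below $\omega_p$, and the next odd branch does not start below $\omega_p$.

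We now turn to finite $k$ in local RPA. Local optics gives the even and odd frequencies $x_\mp(k)=(1\mp e^{-kd})/2$. We assume in addition that $|n-n_+|+|n'|+|n''|\le Ce^{-\kappa||z|-a|}$ for a fixed $\kappa>0$, and that $n'/n$, $(n'/n)'$ and $ne''(n)$ are bounded.

\medskip\noindent
{\bf (D)} {\it Fix $\ell$ with $\Delta>0$. There is a $k_0>0$, independent of $d$, such that for $2/d\le k\le k_0$ each parity has at least two modes with
\begin{equation}
x\le\max\{x_\mp(k),\,1-\Delta\}+C\sqrt k<1 .
\end{equation}}

The proof is in the appendix. The slab thus has at least four branches below $\omega_p$, where local optics has two.

Finally we draw some consequences for the slopes. These rest on Feibelman's expansion \cite{Fei} and hold to first order in $k$, for well separated faces. In that expansion the potential obeys $\Phi_{out}'=\varepsilon\Phi_{in}'$ and $\Phi_{out}-\Phi_{in}=-d_\perp(\Phi_{out}'-\Phi_{in}')$ at a face, with $\varepsilon=1-1/x$ and outward derivatives. Using $\cosh kz$ or $\sinh kz$ inside and $e^{-k|z|}$ outside, one obtains the known film relation
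\begin{equation}
x=x_\mp(k)\,[1-k\,d_\perp(x)].
\label{film}
\end{equation}
The polarizability is $4\pi\alpha=(d+2d_\perp)/(1-x)$, so that
\begin{equation}
d_\perp(x)=\int\frac{d\sigma(y)}{y-x}=\frac1{1-x}\Big[s+\int\frac{d\nu(y)}{y-x}\Big].
\end{equation}

Suppose there is a single odd mode $x_m$ below $\omega_p$, with $x_m>1/2$ and surface strength $\sigma_m$. For $x<x_m$ the bracket increases from its static value $z_0$, so $d_\perp(1/2)>2z_0$. For $kd\gg1$ the surface plasmon therefore disperses downwards, with $dx/dk<-z_0$. The multipole plasmon disperses upwards, with $dx/dk=\sigma_m/(2x_m-1)>s/(2x_m-1)$. These are the observed signs \cite{Tsuei}.

In the odd sector, $x_+(k)$ meets $x_m$ at $k_*=-d^{-1}\ln(2x_m-1)$. Near that point eq.~(\ref{film}) reads $(x-x_+)(x-x_m)=kx_m\sigma_m$. The crossing is avoided, which is why the $\omega_+$ branch starts at the multipole frequency \cite{Lie91,LST}. By (A), the splitting in $x$ exceeds $2\sqrt{k_*x_ms}$ to leading order in $1/d$.

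\section{Summary and conclusions}

The multipole plasmons of a jellium slab follow from self-consistency and spill-out. In local RPA an even and an odd mode exist for any spill-out once the slab is thick enough, and there are at least four branches below $\omega_p$ at small finite $k$. In TDLDA the corresponding absorption band remains separated from $\omega_p$ at every large thickness, with a strength bounded below in terms of $s$. The ratio $z_0/s$ confines a single multipole line to a window that the sum rules used here cannot narrow.

Statement (A) needs only a stable ground state. The uniformity in thickness of (B)--(D) uses bounds on the ground state that we have assumed rather than derived. In TDLDA we control the weight of the band but not its line shape. The constant in eq.~(\ref{B}) has not been evaluated, and we do not claim that the exponent is optimal.

\appendix
\section{Appendix}

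We first derive eq.~(\ref{K0}). Move the plane $z$ to $z+\tau u(z)$, so that the density becomes $n/J$ with $J=1+\tau u'$. Since the ground state is stationary, $K$ is the second derivative of the energy at $\tau=0$. The local term $\int Je(n/J)\,dz$ contributes $\int n^2e''u'^2$. The gradient term $(\gamma/8)\int nJ^{-2}(n'/n-J'/J)^2dz$ contributes
\begin{equation}
\frac\gamma4\int\Big[nu''^2+6n'u'u''+3\frac{n'^2}nu'^2\Big]dz
=\frac\gamma4\int\big[nu''^2-3n(\ln n)''u'^2\big]dz .
\end{equation}
The planes keep their order, so their mutual Coulomb energy is linear in $\tau$ and does not contribute. The background potential has curvature $\omega_p^2\theta$ and gives the last term.

Next we prove eq.~(\ref{quasi}). The bound on $\|T\|$ is immediate from eq.~(\ref{m1}). The derivatives of $u$ are supported on the two ramps, inside the background, and $|u^{(m)}|\le C\ell^{-m}$. By eq.~(\ref{G}) and the one-dimensional Sobolev inequality, $V_{es}'$, $n'$ and $n''$ are bounded there.

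In local RPA, integration by parts in eq.~(\ref{K0}) gives
\begin{equation}
\omega_p^2\,r'=\frac1n\Big[(pu')'-\frac\gamma4(nu'')''\Big].
\end{equation}
Inside the background $p$ is bounded and $\int p'^2\le C$. Hence $\|r\|^2\le C\ell^{-2}$.

In TDLDA, for a local $Q$ with $Q'=u$,
\begin{equation}
[h,[h,Q]]=uV'+\tfrac14u'''+\partial\,u'\,\partial .
\end{equation}
The induced Hartree potential has gradient $4\pi nu$. The induced exchange-correlation potential is $-f_{xc}(nu)'$, with $f_{xc}=dv_{xc}/dn$. Using $V'=V_{es}'+f_{xc}n'$ and $V_{es}''=4\pi(n_+-n)$, we obtain
\begin{equation}
\omega_p^2\Lambda Q=G+O,\qquad
G'=\omega_p^2\theta u+\big[u'V_{es}'-(nf_{xc}u')'+\tfrac14u''''\big],
\label{LQ}
\end{equation}
where $G$ is local and $O=\partial\,u'\,\partial$. For $Q=T$ we have $(1-\theta)u=F'$. Thus $-\omega_p^2r$ is the sum of $O$ and a local operator whose gradient is the bracket. By eq.~(\ref{G}), the squared norm of this local operator is at most $C\ell^{-2}$.

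For $O$, eq.~(\ref{tdlda}) and the Schwarz inequality give
\begin{equation}
n_b\|O\|^2=\sum_jw_j\langle O\phi_j|[h,O]\phi_j\rangle
\le\Big(\sum_jw_j\|O\phi_j\|_2^2\Big)^{1/2}\Big(\sum_jw_j\|[h,O]\phi_j\|_2^2\Big)^{1/2},
\label{schwarz}
\end{equation}
where $\|\cdot\|_2$ is the ordinary norm of a wave function. Explicitly, $O\phi=(u'\phi')'$ and
\begin{equation}
[h,O]\phi=-\tfrac12(u'''\phi'+2u''\phi'')'-(u'V')'\phi-2u'V'\phi' .
\end{equation}
The sums $\sum_jw_j(\phi_j^{(m)})^2$ are bounded inside the background for $m\le3$. For $m=0$ the sum is $n$. For $m=2$ use $\phi_j''=2(V-\epsilon_j)\phi_j$. For $m=1$ use $n''=2\sum_jw_j(\phi_j'^2+\phi_j\phi_j'')$. For $m=3$ differentiate the orbital equation.

Eq.~(\ref{G}) also gives $\int_{-a}^a(V'^2+V''^2)\le C$. The first sum in eq.~(\ref{schwarz}) is therefore at most $C\ell^{-1}$, and the second at most $C(\ell^{-3}+\ell^{-2})$. Hence $\|O\|^2\le C\ell^{-3/2}$, which completes eq.~(\ref{quasi}).

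We now bound the splitting in (C), by the standard localization argument. Let $u$ be the lowest mode of one parity, with $B[u]=1$ and eigenvalue $x\le1-\Delta$, and put $q=K-\omega_p^2xB$. Since $p\ge0$, the integrals of $u^2$ and $u''^2$ over the background are bounded. By interpolation, so is that of $u'^2$. Let $b$ be a smooth function with $|b|\le1$, constant on each side outside the background, and with $|b^{(m)}|\le Ca^{-m}$. The eigenvalue equation tested with $b^2u$ gives
\begin{equation}
q[bu]=\int\Big\{p\,b'^2u^2+\frac\gamma4\,n\big[(2b'u'+b''u)^2-2b'^2uu''\big]\Big\}dz\le\frac C{a^2}.
\end{equation}

First choose $b=1$ on $|z|\le a/2$ and $b=0$ outside the background. Then $q[bu]\ge\omega_p^2\Delta\,B[bu]$, so the central half of the slab contributes at most $C/a^2$ to $B[u]$. Next choose $b$ odd and equal to $\pm1$ for $|z|\ge a/2$. Then $bu$ has the opposite parity and $B[bu]\ge1-C/a^2$. The lowest level of that parity is thus at most $x+C/a^2$. Exchanging the parities proves the claim.

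It remains to prove (D). Take an operator with profile $Q(z)$ and parallel momentum $k$, and let $\rho=-(nQ')'+k^2nQ$. Then $B_k=\int n(Q'^2+k^2Q^2)$ and
\begin{align}
K_k={}&\int\Big\{e''\rho^2+\frac\gamma4\,n\big[(\rho/n)'^2+k^2(\rho/n)^2\big]\Big\}dz\nonumber\\
&+\frac{2\pi}k\iint\rho(z)\rho(z')e^{-k|z-z'|}dz\,dz' .
\end{align}
Let $1/a\le k\le\kappa/4$. In each parity we use two trial functions. One is $T$, whose derivative is the $\sin^2$ ramp of (C) and which vanishes at $z=0$. The other is $Y=\cosh kz/\cosh ka$ or $Y=\sinh kz/\sinh ka$. Put $t=\tanh ka$ or $t=\coth ka$, respectively. The estimates below are uniform in $d$.

For $Y$ we have $B_k=2n_bkt+O(k^2)$ and $\rho=-n'Y'$. This density is localized at the faces, with a charge of magnitude $n_bkt\,[1+O(k)]$ on each. The local terms of $K_k$ are $O(k^2)$. The Coulomb term is $\omega_p^2n_bkt^2(1\pm e^{-kd})+O(k^2)$, with the upper sign for even parity. Hence $K_k/B_k=\omega_p^2x_\mp(k)+O(k)$.

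For $T$ we have $\rho=-(nu)'+k^2nT$. After two integrations by parts, the Coulomb energy of the first term is
\begin{equation}
4\pi\int(nu)^2dz-2\pi k\iint(nu)(z)\,(nu)(z')\,e^{-k|z-z'|}dz\,dz' .
\end{equation}
The second term has Coulomb energy $O(k^3)$. So $K_k$ and $B_k$ differ from their $k=0$ values by $O(k)$, and $K_k/B_k\le\omega_p^2(1-\Delta)+O(k)$.

The mixed elements of $B_k$ and of the local terms are $O(k)$, because $Y'=O(k)$ near the faces. So is the mixed Coulomb element, since one integration by parts on $(nu)'$ removes the factor $1/k$. After $Y$ is normalized, all mixed elements are $O(\sqrt k)$. Both eigenvalues of the resulting $2\times2$ problem are then at most $\max\{x_\mp,1-\Delta\}+C\sqrt k$. As $x_\mp\le(1+e^{-2})/2$, this is below $1$ for small $k$, and the minimax principle gives (D).

\end{document}
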